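\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\EX}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{{\rm i}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HS}{{\rm HS}}
\newcommand{\op}{{\rm op}}
\newcommand{\err}{{\rm err}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal errors for the fractional L\'evy area]{Exact minimal errors for the fractional L\'evy area and for rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60H35; Secondary 60G22, 60H07, 65C30}
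\keywords{fractional Brownian motion, L\'evy area, optimal approximation, lower error bounds}

\begin{abstract}
We prove the conjecture of Neuenkirch, Tindel and Unterberger on the best approximation of the fractional L\'evy area from $n$ equidistant observations. For every Hurst parameter $H\in(1/4,1)$ the minimal mean square error is asymptotic to $C(H)T^{4H}n^{-4H+1}$, with an explicit constant. The trapezoidal scheme attains this constant only for $H=1/2$. We extend the result, together with a limit theorem for the error, to solutions of differential equations driven by fractional Brownian motion. Finally, we show that no method using adaptively chosen linear functionals of the path has a better rate, and we compute the optimal constant in this class as well.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $B=(B^1,\ldots,B^d)$, $d\ge2$, be a fractional Brownian motion (fBm) on $\R$ with independent components and Hurst parameter $H\in(1/4,1)$. Fix $T>0$ and consider the rough differential equation
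\begin{equation}\label{rde}
dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,dB^i_t,\qquad Y_0=a\in\R^{e},\quad t\in[0,T].
\end{equation}
When the vector fields do not commute, the main obstacle to approximating $Y_T$ is the L\'evy area
$$X_T=\int_0^TB^1_t\,dB^2_t.$$
Write $\cg_n=\sigma(B_{T/n},B_{2T/n},\ldots,B_T)$ and $\Delta_kB=B_{(k+1)T/n}-B_{kT/n}$. Neuenkirch, Tindel and Unterberger \cite{NTU} found the exact error of the Euler scheme for $X_T$, whose root mean square rate saturates at $n^{-1}$ for $H>3/4$. For $H>1/2$ they obtained the exact rate $n^{-2H+1/2}$ for the trapezoidal scheme
$$\widehat X^n_T=\frac12\sum_{k=0}^{n-1}\big(B^1_{kT/n}+B^1_{(k+1)T/n}\big)\Delta_kB^2.$$
In the arXiv version of \cite{NTU} they conjectured that the best of all schemes satisfies
\begin{equation}\label{conj}
\EX|X_T-\EX(X_T|\cg_n)|^2=C(H)\cdot T^{4H}\cdot n^{-4H+1}+o(n^{-4H+1})
\end{equation}
for some $C(H)>0$.

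The earlier work on this question falls into three groups. \textit{(i)} For $H=1/2$, relation \eqref{conj} goes back to Clark and Cameron \cite{CC}, and exact constants for systems of SDEs are given in \cite{MG}. Dickinson \cite{Di} studied the optimal approximation of the Brownian area from linear functionals fixed in advance. \textit{(ii)} For $H>1/2$, Neuenkirch and Shalaiko \cite{NS} proved that the left side of \eqref{conj} is of order $n^{-4H+1}$, without obtaining a limit. This is the closest result that we know. Lower bounds for scalar equations are in \cite{Ne}. \textit{(iii)} Much is known about particular schemes. The rate $2H-1/2$ for piecewise linear approximations of \eqref{rde} was conjectured in \cite{DNT} and proved, up to an arbitrarily small loss, in \cite{FR}. Asymptotic error distributions are derived in \cite{HLN} for $H>1/2$ and in \cite{LT,AN} for $1/3<H<1/2$. Huber \cite{Hu} gives lower bounds for the signature of the piecewise linear interpolation for all $H>1/4$. The results of this last group do not bound the error of the conditional expectation from below.

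\smallskip

Our first result is \eqref{conj} on the whole range of $H$. Set
$$\kappa=\Gamma(2H+1)\sin(\pi H),\qquad f(\xi)=\kappa|\xi|^{-2H-1},\qquad\theta_k=\theta+2\pi k,$$
and, for $\theta\notin2\pi\Z$,
$$\Sigma_0(\theta)=\sum_{k\in\Z}f(\theta_k),\quad\Sigma_1(\theta)=\sum_{k\in\Z}\theta_kf(\theta_k)^2,\quad\Sigma_2(\theta)=\sum_{k\in\Z}\theta_k^2f(\theta_k)^2.$$
To a finitely supported real sequence $c=(c_r)_{r\ge1}$ we attach the corrected trapezoidal scheme
$$\widehat X^{n,c}_T=\widehat X^n_T+\sum_{r\ge1}c_r\sum_{k=0}^{n-1-r}\big(\Delta_kB^1\Delta_{k+r}B^2-\Delta_{k+r}B^1\Delta_kB^2\big)$$
and the polynomial $p_c(\theta)=\sin\theta+8\sin^2(\theta/2)\sum_rc_r\sin(r\theta)$.

\begin{thm}\label{thm1}
Let $H\in(1/4,1)$. Then \eqref{conj} holds with
$$C(H)=\frac1{2\pi}\int_{-\pi}^{\pi}\Big(\Sigma_2-\frac{\Sigma_1^2}{\Sigma_0^2}\Big)\,d\theta\ \in(0,\infty).$$
Moreover, $n^{4H-1}\EX|X_T-\widehat X_T^{n,c}|^2\to T^{4H}\alpha(H,c)$, where
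$$\alpha(H,c)=C(H)+\frac1{2\pi}\int_{-\pi}^\pi\Big(p_c\Sigma_0-\frac{\Sigma_1}{\Sigma_0}\Big)^2d\theta.$$
We have $\inf_c\alpha(H,c)=C(H)$, and $\alpha(H,0)=C(H)$ if and only if $H=1/2$.
\end{thm}

Thus the optimal constant can be approached by explicit schemes of cost $O(n)$. For $H=1/2$ the formula returns the classical value $1/4$.

The same constant governs a large class of functionals. Below, $D$ is the Malliavin derivative and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$.

\begin{defn}\label{def:contr}
A random variable $F\in\mathbb D^{1,2}$ is \emph{controlled with bracket $\phi$} if the following holds.
\begin{enumerate}
\item $\phi$ is a process with values in the antisymmetric $d\times d$ matrices, measurable with respect to $B|_{[0,T]}$ and continuous from $[0,T]$ to $L^4(\Omega)$.
\item $DF=u1_{[0,T]}$ for a square integrable $\R^d$-valued process $u$, and there is a nondecreasing function $\ep_F$ with $\ep_F(0+)=0$ such that, for all $j$ and $0\le s<t\le T$,
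$$\Big\|u^j_t-u^j_s-\sum_i\phi^{ij}_s(B^i_t-B^i_s)\Big\|_2\le\ep_F(t-s)\,(t-s)^H.$$
\end{enumerate}
\end{defn}

For instance, $DX_T=(B^2_T-B^2_t,B^1_t,0,\ldots,0)1_{[0,T]}(t)$. Hence $X_T$ is controlled, with $\phi^{12}=-\phi^{21}=1$ and all other entries zero.

\begin{thm}\label{thm2}
Let $H\in(1/4,1)$, let $F$ be controlled with bracket $\phi$, and set
$$\sigma^2=C(H)\,T^{4H-1}\sum_{i<j}\int_0^T(\phi^{ij}_t)^2dt.$$
Then $n^{4H-1}\EX|F-\EX(F|\cg_n)|^2\to\EX\sigma^2$. Furthermore,
$$n^{2H-1/2}\big(F-\EX(F|\cg_n)\big)\longrightarrow\sigma Z$$
stably in law, where $Z$ is a standard normal variable independent of $B$.
\end{thm}

In particular, the optimal error for $X_T$ is asymptotically Gaussian for every $H$. The Rosenblatt regime of the Euler scheme found in \cite{NTU} does not occur.

One may ask whether other observations would do better. An \emph{adaptive method of cost $N$} observes $N$ scalar Wiener integrals $y_k=\sum_i\int_0^T\varphi^i_k\,dB^i$, where $\varphi_k$ is a Borel function of $y_1,\ldots,y_{k-1}$ (see Section~\ref{sec:adapt}). It then returns any Borel function of $y_1,\ldots,y_N$. This covers adaptively placed point evaluations as well as Fourier, wavelet and polynomial coefficients. Let $\err_N(F)$ be the infimum of the root mean square errors of these methods. Let $\err^{\rm non}_N(F)$ be the infimum over those with deterministic $\varphi_k$. For a matrix-valued function $\psi$, and with $|A|=(A^*A)^{1/2}$ under the trace, put
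$$\Theta(\psi)=\frac12\int_0^T{\rm tr}\big(|\psi_t|^{1/(2H)}\big)\,dt,\qquad\Lambda(H)=\frac{\kappa^2}{(4H-1)\pi^{4H}}.$$

\begin{thm}\label{thm3}
Let $H\in(1/4,1)$ and let $F$ be controlled with bracket $\phi$. Then
$$\lim_{N\to\infty}N^{4H-1}\err_N(F)^2=\Lambda(H)\,\EX\big[\Theta(\phi)^{4H}\big].$$
For the L\'evy area,
$$\err_N(X_T)^2\sim\Lambda(H)T^{4H}N^{-4H+1},\qquad\err^{\rm non}_N(X_T)^2\sim2^{4H-1}\err_N(X_T)^2.$$
\end{thm}

We now return to \eqref{rde}. Let $U_t=\partial Y_t/\partial a$ and $[V,W]=(\nabla W)V-(\nabla V)W$.

\begin{cor}\label{cor}
Let $H\in(1/4,1)$, and let $V_0,\ldots,V_d$ be smooth and bounded, with all derivatives bounded. Then each coordinate of $Y_T$ is controlled, with bracket the corresponding coordinate of $U_TU_t^{-1}[V_i,V_j](Y_t)$. In particular,
\begin{multline*}
\lim_{n\to\infty}n^{4H-1}\EX|Y_T-\EX(Y_T|\cg_n)|^2\\
=C(H)T^{4H-1}\sum_{1\le i<j\le d}\int_0^T\EX\big|U_TU_t^{-1}[V_i,V_j](Y_t)\big|^2dt.
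\end{multline*}
If $[V_i,V_j](a)\ne0$ for some $i,j\ge1$, the minimal root mean square error for $Y_T$ over all adaptive methods of cost $N$ is of exact order $N^{-2H+1/2}$.
\end{cor}

One question is not settled here: the best \emph{constant} for methods that use only point evaluations but may place them freely. For $X_T$ and $n$ deterministic time points, Theorems \ref{thm1} and \ref{thm3} confine it to the interval $[\Lambda(H),C(H)]$.

\smallskip

We briefly describe the proofs. Theorem \ref{thm1} is proved in the frequency domain, where every quadratic scheme on a grid has a periodic symbol. Minimizing over aliased frequencies is the classical approach to the prediction of linear functionals, see \cite{St}, and we apply it in the second chaos. For Theorem \ref{thm2}, a conditional Poincar\'e inequality reduces $F$ to a weighted sum of areas. This uses only the first Malliavin derivative, and so the range $H\le1/3$ needs no separate treatment. The weights are then frozen on large blocks, as is usual for weighted sums \cite{CNP}. Theorem \ref{thm3} follows from the same reduction and an eigenvalue computation. The latter combines the Fourier expansion of the area \cite{KPW} with the idea, used in \cite{Br} for the covariance of fBm, that a trigonometric basis is almost diagonalizing.

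Section \ref{sec:prelim} collects preliminaries, and Theorem \ref{thm1} is proved in Section \ref{sec:ms}. Theorem \ref{thm2} is proved in Section \ref{sec:clt} and Theorem \ref{thm3} in Section \ref{sec:adapt}. Corollary \ref{cor} is derived in Section \ref{sec:rde}.

\section{Definition of the L\'evy area and preliminaries}\label{sec:prelim}

We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ depending only on parameters that are held fixed. The mesh is $h=T/n$, and the intervals $I_k=[kh,(k+1)h)$ are called cells.

\subsection{Kernels and symbols}
Let $\HH$ be the completion of the step functions on $\R$ under $\|v\|^2_\HH=\EX|\int v\,dB^1|^2$. Let $\HH_T$ be the closed subspace generated by those supported in $[0,T]$. We view $B$ as an isonormal process over $\HH^d$. With $\hat v(\xi)=\int v(t)e^{\II t\xi}dt$ and $\mu(d\xi)=f(\xi)d\xi/2\pi$, the spectral representation of fBm reads
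\begin{equation}\label{norm}
\|v\|_\HH^2=\int|\xi\hat v(\xi)|^2\mu(d\xi).
\end{equation}

For $i\ne j$, the map $v\otimes v'\mapsto B^i(v)B^j(v')$ extends to an isometry $I^{ij}$ from $\HH\otimes\HH$ into $L^2(\Omega)$. We call $A$ the \emph{kernel} of $I^{ij}(A)$, and $-\xi\eta\hat A(\xi,\eta)$ its \emph{symbol}. The variance of $I^{ij}(A)$ is the squared norm of the symbol in $L^2(\mu\otimes\mu)$. Kernels are also regarded as Hilbert--Schmidt operators on $\HH$.

Suppose that we condition on $B^i(v)$ for all $i$ and all $v$ in a finite-dimensional subspace with orthogonal projection $P$. Then $A$ is replaced by $(P\otimes P)A$, as one checks on elementary tensors. The projection corresponding to $\cg_n$ is denoted by $P_n$, and $Q_n={\rm Id}-P_n$.

\subsection{Definition of the L\'evy area}
For an interval $J$ with endpoints $s_0<s_1$, let $\rho_J(s,t)=\frac12{\rm sgn}(t-s)1_J(s)1_J(t)$ and
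$$\ca^{ij}_J=I^{ij}(\rho_J)=\int_J\Big(B^i_t-\frac{B^i_{s_0}+B^i_{s_1}}2\Big)dB^j_t.$$
An integration by parts shows that the symbol of $\rho_{[0,1]}$ is
\begin{equation}\label{ell}
\ell(\xi,\eta)=\tfrac12(e^{\II\xi}-1)(e^{\II\eta}+1)-\II\xi\int_0^1e^{\II t(\xi+\eta)}dt.
\end{equation}
It belongs to $L^2(\mu\otimes\mu)$ by the proof of Lemma \ref{lem:spec} below. The analytic regularization used in \cite{NTU} multiplies $\ell$ by $e^{-\ep(|\xi|+|\eta|)}$. By dominated convergence, our area is therefore the one of \cite{NTU}.

We have $X_T=\ca^{12}_{[0,T]}+\frac12B^1_TB^2_T$ and $X_T-\widehat X^n_T=\sum_k\ca^{12}_{I_k}$. If $J$ is a union of consecutive cells, then $\rho_J-\sum_{I_k\subset J}\rho_{I_k}$ is constant on products of cells. Hence
\begin{equation}\label{chen}
\ca^{ij}_J-\sum_{I_k\subset J}\ca^{ij}_{I_k}\quad\text{is a bilinear form in the }\Delta_kB,\ I_k\subset J.
\end{equation}

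\subsection{Analytic preliminaries}

\begin{lem}\label{lem:cell}
Let $v$ be a real process on $[0,T]$ with paths in $\HH\cap L^2$. Assume that $\|v_t-v_s\|_2\le\gamma|t-s|^H$ whenever $s$ and $t$ lie in the same cell. Then
$$\EX\|Q_nv\|_\HH^2\lesssim\gamma^2n^{-4H+1}.$$
\end{lem}

\begin{proof}
Let $z$ be obtained from $v$ by subtracting its average on each cell, with $z=0$ outside $[0,T]$. Then $\|Q_nv\|_\HH\le\|z\|_\HH$ and $\|z_t\|_2\le\gamma h^H$.

\textit{(i) The case $H\ge1/2$.} We have $|\xi|^{1-2H}\le h^{2H-1}+h^{2H-3}\xi^{-2}$. The primitive of $z$ vanishes at the grid points and outside $[0,T]$, so its $L^2$-norm is at most $h\|z\|_{L^2}$. By \eqref{norm} and Plancherel's formula, $\|z\|^2_\HH\lesssim h^{2H-1}\|z\|_{L^2}^2$. Taking expectations gives the claim.

\textit{(ii) The case $H<1/2$.} Here $\|z\|_\HH^2$ is a constant multiple of
$$\iint_{\R^2}|z_t-z_s|^2|t-s|^{2H-2}ds\,dt.$$
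Each square $I_k^2$ contributes in expectation at most $\gamma^2\iint_{I_k^2}|t-s|^{4H-2}\lesssim\gamma^2h^{4H}$, because $H>1/4$. Elsewhere we use $|z_t-z_s|^2\le2z_t^2+2z_s^2$ and $\int_{I_k}\int_{\R\setminus I_k}|t-s|^{2H-2}\lesssim h^{2H}$. This again gives $\gamma^2h^{4H}$ per cell.
\end{proof}

\section{Mean square error computations}\label{sec:ms}

By self-similarity we may work on the integer grid. In this section $\Delta_kB=B_{k+1}-B_k$, and we set
$$s_n(\lambda)=\sum_{k=0}^{n-1}e^{\II k\lambda},\qquad\Phi_n=\frac{|s_n|^2}{n}.$$
Thus $\Phi_n$ is the Fej\'er kernel, with mean one on $[-\pi,\pi]$. We shall use twice the identity
\begin{equation}\label{square}
\sum_{k,l\in\Z}\big(p-\theta_k1_{k=l}\big)^2f(\theta_k)f(\theta_l)=\Sigma_2-\frac{\Sigma_1^2}{\Sigma_0^2}+\Big(p\Sigma_0-\frac{\Sigma_1}{\Sigma_0}\Big)^2,\quad p\in\R,
\end{equation}
both sides being equal to $p^2\Sigma_0^2-2p\Sigma_1+\Sigma_2$. The left side is positive for every $p$. Hence $\Sigma_2-\Sigma_1^2/\Sigma_0^2>0$, and so $C(H)>0$.

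\subsection{Some moment estimates}
For a finitely supported $c$, let
$$L^c_k=\ca^{12}_{[k,k+1]}-\sum_rc_r\big(\Delta_kB^1\Delta_{k+r}B^2-\Delta_{k+r}B^1\Delta_kB^2\big).$$

\begin{lem}\label{lem:spec}
We have $n^{-1}\EX|\sum_{k=0}^{n-1}L_k^c|^2\to\alpha(H,c)<\infty$. Moreover,
\begin{equation}\label{opnorm}
\Big\|\sum_{k=0}^{n-1}\rho_{[k,k+1]}\Big\|_{\op}=o(\sqrt n).
\end{equation}
\end{lem}

\begin{proof}
The symbol of $L^c_k$ is $e^{\II k(\xi+\eta)}\ell_c(\xi,\eta)$, where
$$\ell_c(\xi,\eta)=\ell(\xi,\eta)-(e^{\II\xi}-1)(e^{\II\eta}-1)\sum_rc_r(e^{\II r\eta}-e^{\II r\xi}).$$
This function is continuous and antisymmetric. By \eqref{ell},
\begin{equation}\label{lines}
\ell_c(\xi,2\pi j-\xi)=\II\big(p_c(\xi)-\xi1_{j=0}\big),\qquad j\in\Z.
\end{equation}
Writing $\eta=\lambda+2\pi j-\xi$ with $|\lambda|\le\pi$, we get
$$\frac1n\EX\Big|\sum_{k=0}^{n-1}L^c_k\Big|^2=\frac1{2\pi}\int_{-\pi}^\pi\Phi_ng\,d\lambda,\qquad g(\lambda)=\frac1{2\pi}\sum_{j\in\Z}\int|\ell_c(\xi,\eta)|^2f(\xi)f(\eta)\,d\xi.$$

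\textit{(i) A dominating function.} On the set $|\xi|\le2|\eta|$ we have
$$|\ell_c(\xi,\eta)|\lesssim(1\wedge|\xi|)(1\wedge\eta^2)\Big(1+\frac{|\xi|}{1+|\xi+\eta|}\Big).$$
For the terms involving $c_r$ this is clear. For $\ell$ it follows from \eqref{ell} if $|\eta|\ge1$. If $|\eta|\le1$, use $\ell=-\xi\eta\hat\rho_{[0,1]}$ and $\hat\rho_{[0,1]}(0,0)=0$. Since $(1\wedge\eta^4)f(\eta)\lesssim(1+|\eta|)^{-1-2H}$, on this set $|\ell_c|^2f(\xi)f(\eta)$ is bounded, uniformly in $\lambda$, by a multiple of
$$\Psi(\xi,j)=(1\wedge\xi^2)f(\xi)\Big(\frac1{(1+|2\pi j-\xi|)^{1+2H}}+\frac{(1+|\xi|)^{1-2H}}{(1+|j|)^2}\Big).$$
The sum $\sum_j\Psi(\xi,j)$ is $O(|\xi|^{1-2H})$ at the origin and $O(|\xi|^{-1-2H}+|\xi|^{-4H})$ at infinity. It is integrable because $1/4<H<1$.

\textit{(ii) The variance.} Choose a continuous $\chi:\R^2\setminus\{0\}\to[0,1]$ that vanishes for $|\xi|\ge2|\eta|$ and satisfies $\chi(\xi,\eta)+\chi(\eta,\xi)=1$. By the symmetry of $|\ell_c|$, inserting the factor $2\chi$ in the integrand does not change $g$. Step (i) and dominated convergence show that $g$ is bounded and continuous at $0$. By Fej\'er's theorem the limit of the variances is $g(0)$. Splitting the $\xi$-integral into periods and using \eqref{lines} and \eqref{square}, we find $g(0)=\alpha(H,c)$.

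\textit{(iii) The operator norm.} Take $c=0$. The norm in \eqref{opnorm} is that of the integral operator on $L^2(\mu)$ with kernel $\ell(\xi,\eta)s_n(\xi+\eta)$. Split this kernel along the set $E_R=\{1/R\le|\xi|,|\eta|\le R\}$. On $E_R$ the functions $\ell$ and $f$ are bounded, and $\int_{-\pi}^\pi|s_n|\lesssim\log(n+1)$. By Schur's test this part has norm at most $C_R\log(n+1)$.

A point outside $E_R$ with $|\xi|\le2|\eta|$ satisfies $|\xi|<2/R$, or $|\xi|>R$, or $|2\pi j-\xi|>R-\pi$. By step (i), the contribution of the complement of $E_R$ to $g(\lambda)$ is therefore at most some $\delta_R$, independent of $\lambda$, with $\delta_R\to0$ as $R\to\infty$. So the second part has Hilbert--Schmidt norm at most $\sqrt{n\delta_R}$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{lem}\label{lem:dense}
We have $\inf_c\alpha(H,c)=C(H)$.
\end{lem}

\begin{proof}
Let $p_*=\Sigma_1/\Sigma_0^2$, which is odd, and $\pi_0(\theta)=8\sin^2(\theta/2)\sin\theta$. Every function $\sin\theta+\pi_0q$, with $q$ an even real trigonometric polynomial, is of the form $p_c$. For such a $c$,
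$$\alpha(H,c)-C(H)=\frac1{2\pi}\int_{-\pi}^\pi(q-q_*)^2\pi_0^2\Sigma_0^2\,d\theta,\qquad q_*=\frac{p_*-\sin\theta}{\pi_0}.$$
The weight $\pi_0^2\Sigma_0^2$ is even, and it is bounded since it is $O(|\theta|^{4-4H})$ at the origin. The function $q_*$ is even, and it is square integrable for this weight because $\alpha(H,0)<\infty$. It can thus be approximated by even trigonometric polynomials.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We prove a slightly stronger statement, which is needed in Section \ref{sec:clt}.

\begin{prop}\label{prop:block}
For each $n$, let $\cg^{(n)}$ be generated by finitely many increments $\Delta_kB$, $k\in\Z$, among them $\Delta_0B,\ldots,\Delta_{n-1}B$. Then
$$\frac1n\,\EX\big|\ca^{12}_{[0,n]}-\EX(\ca^{12}_{[0,n]}|\cg^{(n)})\big|^2\longrightarrow C(H).$$
\end{prop}

\begin{proof}
Call the left side $v_n$.

\textit{(i) Upper bound.} By \eqref{chen}, $\ca^{12}_{[0,n]}-\sum_{k=0}^{n-1}L^c_k$ is $\cg^{(n)}$-measurable, up to a bounded number of products of increments with $k+r\ge n$. These are $O(1)$ in $L^2$. Lemmas \ref{lem:spec} and \ref{lem:dense} give $\limsup v_n\le\inf_c\alpha(H,c)=C(H)$.

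\textit{(ii) Lower bound.} The conditional expectation is a bilinear form in increments over integer intervals. The symbol of such a form is $2\pi$-periodic in each variable. By \eqref{chen}, the error thus has symbol $\ell(\xi,\eta)s_n(\xi+\eta)-z_n(\xi,\eta)$ with $z_n$ doubly periodic. Since $s_n$ is periodic too, splitting both integrals into periods yields
$$v_n\ge\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\Phi_n(\theta+\theta')W(\theta,\theta')\,d\theta'd\theta,$$
where
$$W(\theta,\theta')=\inf_{z\in\mathbb C}\sum_{k,l}|\ell(\theta_k,\theta'_l)-z|^2f(\theta_k)f(\theta'_l).$$
This infimum is a weighted variance. It therefore equals
$$\frac1{2\Sigma_0(\theta)\Sigma_0(\theta')}\sum_{k,l,k',l'}|\ell(\theta_k,\theta'_l)-\ell(\theta_{k'},\theta'_{l'})|^2f(\theta_k)f(\theta'_l)f(\theta_{k'})f(\theta'_{l'}).$$
For $\theta,\theta'\notin2\pi\Z$ this is a series of nonnegative continuous functions, so $W$ is lower semicontinuous there. Hence, for $0<|\theta|<\pi$,
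$$\liminf_{n\to\infty}\frac1{2\pi}\int_{-\pi}^\pi\Phi_n(\theta+\theta')W(\theta,\theta')\,d\theta'\ge W(\theta,-\theta).$$
By \eqref{lines} and \eqref{square}, $W(\theta,-\theta)=\Sigma_2-\Sigma_1^2/\Sigma_0^2$. Fatou's lemma gives $\liminf v_n\ge C(H)$.
\end{proof}

Rescaling multiplies variances by $h^{4H}$, so Proposition \ref{prop:block} gives \eqref{conj}. On the integer grid, the error of the corrected scheme is $\sum_{k<n}L^c_k$ up to a term that is $O(1)$ in $L^2$. The assertions on $\widehat X^{n,c}_T$ thus follow from Lemmas \ref{lem:spec} and \ref{lem:dense}.

It remains to decide when $p_*=\sin\theta$. As $\theta\downarrow0$,
$$p_*(\theta)=\theta-\big(4\zeta(2H+1)(2\pi)^{-2H-1}+o(1)\big)\theta^{2H+2},$$
so equality forces $H=1/2$. For $H=1/2$ we have $\Sigma_0=\Sigma_2=1/(4\sin^2(\theta/2))$ and $\Sigma_1=-\Sigma_0'/2$. This gives $p_*=\sin\theta$ and $C(1/2)=1/4$. Theorem \ref{thm1} is proved.

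\section{Asymptotic error distribution of the optimal scheme}\label{sec:clt}

Let $F$ be controlled with bracket $\phi$. For $G\in L^2(\Omega)$ we write $\mathcal E_n(G)=G-\EX(G|\cg_n)$.

\subsection{Reduction of the problem}
Fix $m\ge1$. For $n\ge m$ and $l=1,\ldots,m$, let
$$J_l=\big[\lfloor n(l-1)/m\rfloor h,\ \lfloor nl/m\rfloor h\big),\qquad\psi^n_l=\EX(\phi_{lT/m}|\cg_n),$$
and define
\begin{equation}\label{G}
G_{n,m}=\sum_{l=1}^m\sum_{i<j}(\psi^n_l)^{ij}\ca^{ij}_{J_l}.
\end{equation}
We have
\begin{equation}\label{psi}
\psi^n_l\longrightarrow\phi_{lT/m}\quad\text{in }L^4(\Omega)\quad\text{as }n\to\infty.
\end{equation}
Indeed, $\EX(A|\cg_n)\to A$ in $L^4$ if $A$ is a bounded continuous function of finitely many values of $B|_{[0,T]}$, as one sees by moving the time points to the grid. Such variables are dense, and conditional expectations are contractions.

\begin{prop}\label{prop:red}
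There are numbers $\delta_m\to0$ such that
$$\limsup_{n\to\infty}n^{2H-1/2}\|\mathcal E_n(F-G_{n,m})\|_2\le\delta_m.$$
\end{prop}

\begin{proof}
Let $Q_n$ act componentwise on $\HH^d$. The isonormal process $B(Q_n\cdot)$ is independent of $\cg_n$. For almost every value of the grid data, the $\psi^n_l$ are constants and $F-G_{n,m}$ is a Malliavin differentiable functional of this process. Its derivative is $Q_nv$, where
$$v^j_t=u^j_t-\sum_i(\psi^n_l)^{ij}\big(B^i_t-\bar B^i_l\big),\qquad t\in J_l,$$
and $\bar B_l$ is the average of the values of $B$ at the two endpoints of $J_l$. Here we used the antisymmetry of $\psi^n_l$. The Gaussian Poincar\'e inequality, applied conditionally on $\cg_n$, gives
$$\|\mathcal E_n(F-G_{n,m})\|_2^2\le\EX\|Q_nv\|^2_{\HH^d}.$$
If $s<t$ lie in one cell contained in $J_l$, Definition \ref{def:contr} and H\"older's inequality yield
$$\|v^j_t-v^j_s\|_2\lesssim\big(\|\phi_s-\psi^n_l\|_4+\ep_F(h)\big)(t-s)^H.$$
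By Lemma \ref{lem:cell} and \eqref{psi}, we can take for $\delta_m$ a constant multiple of $\sup_{|t-s|\le2T/m}\|\phi_t-\phi_s\|_4$.
\end{proof}

\subsection{The case of areas}
Set $Z^n_{l,ij}=n^{2H-1/2}\mathcal E_n(\ca^{ij}_{J_l})$ for $l\le m$ and $i<j$.

\begin{lem}\label{lem:clt}
As $n\to\infty$, the vector $Z^n$ is bounded in every $L^q$. It converges stably to a vector of independent centered Gaussian variables with variance $C(H)T^{4H}/m$, independent of $B$.
\end{lem}

\begin{proof}
Components belonging to different pairs $i<j$ are orthogonal, so fix the pair. By \eqref{chen}, the sum of $r$ consecutive components is the rescaled error for the area over the union of the $r$ blocks. By Proposition \ref{prop:block}, scaling and stationarity of increments, its variance tends to $rC(H)T^{4H}/m$. This limit is linear in $r$. By polarization, the covariance matrix of $Z^n$ tends to $C(H)T^{4H}m^{-1}{\rm Id}$. Hypercontractivity gives the bounds in $L^q$.

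The kernel of $Z^n_{l,ij}$ is $n^{2H-1/2}(A-P_nAP_n)$, with $A=\sum_{I_k\subset J_l}\rho_{I_k}$. By \eqref{opnorm} and scaling, its operator norm is at most $n^{2H-1/2}h^{2H}o(\sqrt n)=o(1)$. The fourth cumulant is bounded by a constant times the product of the squared operator and Hilbert--Schmidt norms of the kernel, so it tends to zero. Each component is therefore asymptotically normal by the fourth moment theorem \cite{NP}.

By \cite{PT}, a vector of multiple integrals of fixed orders with convergent covariance matrix is asymptotically normal as soon as its components are. Apply this to $Z^n$ together with finitely many values of $B$, which are orthogonal to $Z^n$. This gives the stable convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Since $\psi^n_l$ is $\cg_n$-measurable, \eqref{psi} and Lemma \ref{lem:clt} show that
$$n^{2H-1/2}\mathcal E_n(G_{n,m})=\sum_{l}\sum_{i<j}\phi^{ij}_{lT/m}Z^n_{l,ij}+o(1)\quad\text{in }L^2(\Omega).$$
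The double sum is bounded in $L^3$ and converges stably to $\sigma_mZ$, where
$$\sigma_m^2=C(H)T^{4H-1}\cdot\frac Tm\sum_l\sum_{i<j}(\phi^{ij}_{lT/m})^2.$$
Its second moment thus tends to $\EX\sigma_m^2$. As $m\to\infty$ we have $\sigma_m\to\sigma$ in $L^2$. Both assertions now follow from Proposition \ref{prop:red}.

\section{Minimal errors for adaptive methods}\label{sec:adapt}

An adaptive method observes $y_k=B(\varphi_k)$, where $\varphi_k=\varphi_k(y_1,\ldots,y_{k-1})$ is a Borel map into $\HH_T^d$. Here $B(\varphi_k)$ is defined by expanding $\varphi_k$ in a fixed orthonormal basis.

For a subspace $V$, let $Q_V$ be the orthogonal projection onto $V^\perp$. Successive Gaussian conditioning gives the following standard description, see \cite[Chapter 6]{TWW}. Given $y_1,\ldots,y_N$, the process $B$ has the law of $\langle\beta,\cdot\rangle+B'(Q_V\cdot)$. In this formula $B'$ is isonormal, $V={\rm span}(\varphi_1,\ldots,\varphi_N)$, and $\beta\in V$ is determined by the observations.

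Let $I_2(K)$ be the double integral of a symmetric Hilbert--Schmidt operator $K$ on $\HH^d$. Its variance is $2\|K\|_{\HS}^2$. Conditionally on the observations,
\begin{equation}\label{cond}
I_2(K)={\rm const}+2B'(Q_VK\beta)+I_2'(Q_VKQ_V),
\end{equation}
and the last two terms are centered and orthogonal. The linear term equals $2B(Q_VK\beta)$, so one further adaptive observation reveals it. This leads us to define
$$\tau_N(K)=\inf_{\dim V\le N}\|Q_VKQ_V\|_{\HS}.$$
If $K$ acts in $\HH_T^d$, we may restrict the infimum to $V\subset\HH^d_T$. Indeed, if $V'$ is the projection of $V$ onto $\HH_T^d$, then $\HH_T^d\ominus V'\subset V^\perp$.

\subsection{Eigenvalue estimates}

\begin{lem}\label{lem:tau}
\textup{(1)} If $R,E$ are symmetric and ${\rm rank}\,R\le r$, then
$$\tau_{N+r}(K+R+E)\le\tau_N(K)+\|E\|_{\HS}.$$
\textup{(2)} If the nonzero eigenvalues of $K$ are $\pm\lambda_1,\pm\lambda_2,\ldots$ with $\lambda_1\ge\lambda_2\ge\cdots>0$, then $\tau_N(K)^2=2\sum_{k>N}\lambda_k^2$.
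\end{lem}

\begin{proof}
For (1), add the range of $R$ to $V$. For (2), the min-max principle shows that the $k$-th largest eigenvalue of $\pm Q_VKQ_V$ is at least $\lambda_{k+N}$. Equality holds if $V$ is spanned by $v_k^++v_k^-$, $k\le N$, where $v_k^\pm$ are orthonormal eigenvectors for $\pm\lambda_k$. This is because $K$ then maps $v_k^+-v_k^-$ into $V$.
\end{proof}

Now let $J_1,\ldots,J_m$ be the partition of $[0,T]$ into intervals of length $b=T/m$. Let $\psi_1,\ldots,\psi_m$ be antisymmetric matrices, identified with a step function $\psi$. Then
$$\sum_l\sum_{i<j}\psi_l^{ij}\ca^{ij}_{J_l}=I_2(K(\psi)),\qquad K(\psi)=\frac12\sum_l\psi_l\otimes\rho_{J_l}.$$

\begin{prop}\label{prop:weyl}
For fixed $m$ there are numbers $\ep_N\to0$ such that, for all $\psi$,
$$\big|\sqrt2\,N^{2H-1/2}\tau_N(K(\psi))-\Lambda(H)^{1/2}\Theta(\psi)^{2H}\big|\le\ep_N\max_l\|\psi_l\|.$$
\end{prop}

\begin{proof}
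\textit{(i) Comparison with a diagonal operator.} Put $\omega_j=2\pi j/b$ and $e_{lj}(t)=b^{-1/2}e^{\II\omega_jt}1_{J_l}(t)$. The $e_{lj}$ are orthonormal in $L^2(\R)$. The Fourier series of the sawtooth function gives
\begin{equation}\label{saw}
\rho_{J_l}(s,t)=\frac{t-s}b1_{J_l}(s)1_{J_l}(t)+\sum_{j\ne0}\frac1{\II\omega_j}\overline{e_{lj}(s)}\,e_{lj}(t).
\end{equation}
Let $S$ be the Fourier multiplier with symbol $\sqrt\kappa|\xi|^{1/2-H}$. By \eqref{norm} it is unitary from $\HH$ onto $L^2(\R)$. Define $r_{lj}$ by
$$Se_{lj}=\sqrt\kappa|\omega_j|^{1/2-H}(e_{lj}+r_{lj}).$$
Since $|\hat e_{lj}(\xi)|\le2b^{-1/2}|\xi+\omega_j|^{-1}$, the substitution $\xi=-\omega_jx$ yields
$$\|r_{lj}\|_{L^2}^2\lesssim\frac1{|j|}\int_\R\frac{(|x|^{1/2-H}-1)^2}{(x-1)^2}\,dx\lesssim\frac1{|j|}.$$
Let $d_j=\kappa|\omega_j|^{1-2H}/(\II\omega_j)$ and $\rho^0_l=\sum_{j\ne0}d_j\bar e_{lj}\otimes e_{lj}$. Up to a term of rank two, $(S\otimes S)\rho_{J_l}-\rho_l^0$ equals
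$$\sum_{j\ne0}d_j\big(\bar r_{lj}\otimes e_{lj}+\bar e_{lj}\otimes r_{lj}+\bar r_{lj}\otimes r_{lj}\big).$$
The terms with $|j|\le M$ form a real antisymmetric operator of rank at most $4M$. By orthonormality of the $e_{lj}$, the remaining terms have Hilbert--Schmidt norm at most
$$2\Big(\sum_{|j|>M}|d_j|^2\|r_{lj}\|^2\Big)^{1/2}+\sum_{|j|>M}|d_j|\|r_{lj}\|^2\lesssim M^{-2H}.$$
Together with $\sum|d_j|^2<\infty$, this also shows that the series \eqref{saw} converges in $\HH\otimes\HH$. Its sum there is the expected one, since the Fourier transforms converge pointwise.

Take $M=\lceil N^{3/4}\rceil$. Since $H<1$, we have $M^{-2H}=o(N^{-2H+1/2})$. Thus $K(\psi)$ is unitarily equivalent to $K^0+R+E$, where $K^0=\frac12\sum_l\psi_l\otimes\rho_l^0$, the operators $R,E$ are symmetric, and
\begin{equation}\label{pert}
{\rm rank}\,R=O(N^{3/4}),\qquad\|E\|_{\HS}=o(N^{-2H+1/2})\max_l\|\psi_l\|,
\end{equation}
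uniformly in $\psi$.

\textit{(ii) The spectrum of $K^0$.} Write $\Theta=\Theta(\psi)$, and assume $\psi\neq0$. The operators $\rho^0_l$ act on orthogonal subspaces and have nonzero eigenvalues $\pm\II\kappa\omega_j^{-2H}$, $j\ge1$. Let $\sigma_{l1},\ldots,\sigma_{ld}$ be the singular values of $\psi_l$. The nonzero eigenvalues of $K^0$ are then the nonzero numbers among
$$\pm\tfrac\kappa2\sigma_{li}\omega_j^{-2H},\qquad l\le m,\ i\le d,\ j\ge1.$$
The number of eigenvalues in $[x,\infty)$ is $\sum_{l,i}\lfloor\frac b{2\pi}(\kappa\sigma_{li}/2x)^{1/(2H)}\rfloor$. It lies between $y-md$ and $y$, where $y=\frac\Theta\pi(\kappa/2x)^{1/(2H)}$. Hence the positive eigenvalues satisfy
\begin{equation}\label{eig}
\frac\kappa2\Big(\frac\Theta{\pi(k+md)}\Big)^{2H}\le\lambda_k\le\frac\kappa2\Big(\frac\Theta{\pi k}\Big)^{2H}.
\end{equation}
By Lemma \ref{lem:tau}(2),
$$2\tau_N(K^0)^2=4\sum_{k>N}\lambda_k^2=\Lambda(H)\Theta^{4H}N^{-4H+1}\big(1+O(1/N)\big),$$
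uniformly in $\psi$. We conclude by \eqref{pert} and Lemma \ref{lem:tau}(1), applied in both directions, noting that $\Theta^{2H}\lesssim\max_l\|\psi_l\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Fix $m$ and $0<\ep<1/d$, and let $n=m\lceil\ep N/m\rceil$. The blocks in \eqref{G} then have equal length, and $G_{n,m}=I_2(K)$ with $K=K(\psi^n)$. Put $r_N=\|\mathcal E_n(F-G_{n,m})\|_2$. We claim that, for large $N$,
\begin{equation}\label{sandwich}
\sqrt2\,\|\tau_{N+dn}(K)\|_2-r_N\le\err_N(F)\le\sqrt2\,\|\tau_{N-dn-1}(K)\|_2+r_N.
\end{equation}
Note first that, for a method whose observations include the $dn$ grid increments, the optimal errors for $F$ and for $G_{n,m}$ differ by at most $r_N$.

\textit{(i) Lower bound.} Given a method of cost $N$, observe the grid increments first. This can only reduce the error, and it makes $K$ a function of the observations. By \eqref{cond}, the conditional variance of $G_{n,m}$ is at least $2\tau_{N+dn}(K)^2$.

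\textit{(ii) Upper bound.} Observe the grid increments, and hence $\psi^n$. Then observe $B$ on a subspace of $\HH^d_T$ of dimension at most $N-dn-1$ that realizes $\tau_{N-dn-1}(K)$ up to an arbitrarily small error. Since $\|QK(\psi)Q\|_{\HS}$ is Lipschitz in $\psi$, uniformly over projections $Q$, this subspace can be chosen as a Borel function of $\psi^n$ with countably many values. Let $V$ be the span of all directions observed so far, and use the last observation for $B(Q_VK\beta)$. By \eqref{cond}, there is an estimator of $G_{n,m}$ with mean square error $2\EX\|Q_VKQ_V\|_{\HS}^2$. Enlarging a subspace does not increase this norm, so \eqref{sandwich} follows.

\textit{(iii) Passage to the limit.} Since $1/(2H)<2$, the map $\Theta$ is continuous on $L^2([0,T];\R^{d\times d})$, and $\Theta(\psi)^{2H}\lesssim\|\psi\|_{L^2}$. Hence convergence in $L^2(\Omega\times[0,T])$ implies convergence of $\Theta^{2H}$ in $L^2(\Omega)$. Let $\phi^{(m)}$ be the step function equal to $\phi_{lT/m}$ on $J_l$. Multiply \eqref{sandwich} by $N^{2H-1/2}$, and use Proposition \ref{prop:weyl}, relation \eqref{psi} and Proposition \ref{prop:red}. All limit points of $N^{2H-1/2}\err_N(F)$ then lie between the two numbers
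$$(1\pm d\ep)^{1/2-2H}\Lambda(H)^{1/2}\|\Theta(\phi^{(m)})^{2H}\|_2\mp\ep^{1/2-2H}\delta_m.$$
Letting first $m\to\infty$ and then $\ep\to0$ proves the first assertion. For $F=X_T$ we have $\Theta(\phi)=T$.

\textit{(iv) Nonadaptive methods.} Write $X_T=I_2(K)$. Up to a term of rank two, $K$ is the operator $K(\psi)$ with $m=1$ and $\psi$ the bracket of $X_T$. If $P$ is the projection onto $N$ deterministic directions, the optimal mean square error is $2\|K-PKP\|_{\HS}^2$. By the Eckart--Young theorem, its minimum over $P$ is twice the squared distance from $K$ to the operators of rank at most $N$. By \eqref{pert} and \eqref{eig} this is asymptotic to
$$4\sum_{k>N/2}\lambda_k^2\sim\Lambda(H)T^{4H}(N/2)^{-4H+1}.$$
The proof of Theorem \ref{thm3} is complete.

\section{Application to rough differential equations}\label{sec:rde}

We finally prove Corollary \ref{cor}. Fix $\alpha$ with $\max(1/4,H/2)<\alpha<H$. We use the following known facts.
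\begin{enumerate}
\item[(a)] $B$ has a canonical lift $\mathbf B$ to a geometric $\alpha$-H\"older rough path, whose homogeneous norm $\|\mathbf B\|_\alpha$ has moments of all orders \cite[Chapter 15]{FV}.
\item[(b)] $\sup_{t\le T}\|U_t\|$ and $\sup_{t\le T}\|U_t^{-1}\|$ have moments of all orders \cite{CLL}.
\item[(c)] $Y_T\in\mathbb D^{1,2}$, and $D^j_tY_T=U_TU_t^{-1}V_j(Y_t)1_{[0,T]}(t)$, see \cite{CFV,In}.
\end{enumerate}
For (b) and (c) in the presence of a drift, see also \cite{CHLT}.

The process $U_TU_t^{-1}[V_i,V_j](Y_t)$ is antisymmetric in $i,j$. By (b) and dominated convergence it is continuous in $L^4$. It remains to check condition (2) of Definition \ref{def:contr}.

Fix $s$, and let $M_t=U_sU_t^{-1}$ for $t\ge s$. Then $M_s={\rm Id}$ and
$$dM_t=-M_t\nabla V_0(Y_t)\,dt-\sum_iM_t\nabla V_i(Y_t)\,dB^i_t.$$
The pair $(Y,M)$ solves a rough differential equation whose vector fields are bounded, with all their derivatives, on $\{\|M\|\le2\}$. The derivative of $(y,M)\mapsto MV_j(y)$ along the $i$-th of these fields is $M[V_i,V_j](y)$. Set
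$$R_{st}=M_tV_j(Y_t)-V_j(Y_s)-\sum_{i=1}^d[V_i,V_j](Y_s)(B^i_t-B^i_s)$$
and $\varpi=(1+\|\mathbf B\|_\alpha)(t-s)^\alpha$. Apply the a priori bound and the first order Euler estimate of \cite[Chapter 10]{FV} to the vector fields cut off outside $\{\|M\|\le 2\}$. They provide a deterministic $c_0>0$ such that, on the event $\{\varpi\le c_0\}$, we have $\|M\|\le2$ on $[s,t]$ and
$$|R_{st}|\lesssim\varpi^2+(t-s).$$
By (a), the complementary event has probability $O((t-s)^q)$ for every $q$. By (b), $R_{st}$ is bounded in every $L^q$, uniformly in $s$ and $t$. Hence $\|R_{st}\|_4\lesssim(t-s)^{2\alpha\wedge1}$.

By (c), the remainder in Definition \ref{def:contr} is a coordinate of $U_TU_s^{-1}R_{st}$. Its $L^2$-norm is $O((t-s)^{2\alpha\wedge1})$, and $2\alpha\wedge1>H$. So each coordinate of $Y_T$ is controlled, and summing Theorem \ref{thm2} over the coordinates gives the stated limit.

If $[V_i,V_j](a)\ne0$, then $U_T[V_i,V_j](a)\ne0$ almost surely. By continuity in $t$, the bracket of some coordinate satisfies $\EX[\Theta(\phi)^{4H}]>0$. Theorem \ref{thm3} then gives the lower bound of order $N^{-2H+1/2}$. The matching upper bound is attained by $\EX(Y_T|\cg_n)$ with $n=\lfloor N/d\rfloor$. This proves Corollary \ref{cor}.

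\begin{thebibliography}{99}

\bibitem{AN} S. Aida and N. Naganuma, An interpolation of discrete rough differential equations and its applications to analysis of error distributions, arXiv:2302.03912.

\bibitem{Br} J. C. Bronski, Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions, J. Theoret. Probab. 16 (2003).

\bibitem{CFV} T. Cass, P. Friz and N. Victoir, Non-degeneracy of Wiener functionals arising from rough differential equations, Trans. Amer. Math. Soc. 361 (2009).

\bibitem{CHLT} T. Cass, M. Hairer, C. Litterer and S. Tindel, Smoothness of the density for solutions to Gaussian rough differential equations, Ann. Probab. 43 (2015).

\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, Ann. Probab. 41 (2013).

\bibitem{CC} J. M. C. Clark and R. J. Cameron, The maximum rate of convergence of discrete approximations for stochastic differential equations, Lecture Notes in Control and Inform. Sci. 25, Springer, 1980.

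\bibitem{CNP} J. M. Corcuera, D. Nualart and M. Podolskij, Asymptotics of weighted random sums, Commun. Appl. Ind. Math. 6 (2014).

\bibitem{DNT} A. Deya, A. Neuenkirch and S. Tindel, A Milstein-type scheme without L\'evy area terms for SDEs driven by fractional Brownian motion, Ann. Inst. Henri Poincar\'e Probab. Stat. 48 (2012).

\bibitem{Di} A. S. Dickinson, Optimal approximation of the second iterated integral of Brownian motion, Stoch. Anal. Appl. 25 (2007).

\bibitem{FR} P. Friz and S. Riedel, Convergence rates for the full Gaussian rough paths, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014).

\bibitem{FV} P. Friz and N. Victoir, Multidimensional Stochastic Processes as Rough Paths, Cambridge University Press, 2010.

\bibitem{HLN} Y. Hu, Y. Liu and D. Nualart, Crank--Nicolson scheme for stochastic differential equations driven by fractional Brownian motions, arXiv:1709.01614.

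\bibitem{Hu} F. Huber, Weak and strong discretization errors for signatures of Gaussian processes, arXiv:2611.08588.

\bibitem{In} Y. Inahama, Malliavin differentiability of solutions of rough differential equations, J. Funct. Anal. 267 (2014).

\bibitem{KPW} P. E. Kloeden, E. Platen and I. W. Wright, The approximation of multiple stochastic integrals, Stoch. Anal. Appl. 10 (1992).

\bibitem{LT} Y. Liu and S. Tindel, First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case, Ann. Appl. Probab. 29 (2019).

\bibitem{MG} T. M\"uller-Gronbach, Strong approximation of systems of stochastic differential equations, Habilitation thesis, TU Darmstadt, 2002.

\bibitem{Ne} A. Neuenkirch, Optimal pointwise approximation of stochastic differential equations driven by fractional Brownian motion, Stochastic Process. Appl. 118 (2008).

\bibitem{NS} A. Neuenkirch and T. Shalaiko, The maximum rate of convergence for the approximation of the fractional L\'evy area at a single point, J. Complexity 33 (2016).

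\bibitem{NTU} A. Neuenkirch, S. Tindel and J. Unterberger, Discretizing the fractional L\'evy area, Stochastic Process. Appl. 120 (2010), 223--254; arXiv:0902.0497.

\bibitem{NP} D. Nualart and G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, Ann. Probab. 33 (2005).

\bibitem{PT} G. Peccati and C. A. Tudor, Gaussian limits for vector-valued multiple stochastic integrals, S\'eminaire de Probabilit\'es XXXVIII, Springer, 2005.

\bibitem{St} M. L. Stein, Interpolation of Spatial Data, Springer, 1999.

\bibitem{TWW} J. F. Traub, G. W. Wasilkowski and H. Wo\'zniakowski, Information-Based Complexity, Academic Press, 1988.

\end{thebibliography}

\end{document}
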